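# Residues and transition formulas for Donaldson invariants of rational surfaces in arbitrary rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

The Donaldson polynomials of a simply connected 4-manifold with $b_2^+=1$ depend on a chamber of the positive cone. A *transition formula* gives their jump from one chamber to the next. Following Kotschick and Morgan [16], Friedman and Qin [8] proposed:

**Conjecture.** *Transition formulas are preserved by oriented homotopy equivalences.*

For rank two sheaves on a rational surface with $-K_X$ effective, they wrote the jump across a wall $\zeta$ as an integral over products of Hilbert schemes of total length $\ell_\zeta$, and evaluated it for $\ell_\zeta\le 2$. Ellingsrud and Göttsche [4] obtained parallel results. Göttsche [9] derived from the conjecture a modular formula for all $\ell_\zeta$. Göttsche, Nakajima and Yoshioka [10] proved that formula for simply connected projective surfaces with $p_g=0$. For the conjecture on general 4-manifolds see [3, 6].

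All of this concerns rank two. In higher rank, the wall-crossing theorems of Mochizuki [19], Joyce [14] and Karpov–Moreira [15] are recursions, which involve all tautological integrals in lower rank. The introduction of [10] asks for a formula in higher rank and names this recursion as a difficulty. For toric surfaces, an equivariant residue formula was recently derived by a path integral argument in [1].

We solve the recursion for rational surfaces, in every rank and for all tautological insertions, with no hypothesis on $K_X$. We also show that the conjecture is false in every rank $r\ge3$. Donaldson invariants will always mean the algebro-geometric ones, defined by virtual classes [19].

Let $X\ne\mathbb P^2$ be a smooth projective rational surface, and let $f$ be the fiber class of a ruling $\pi:X\to\mathbb P^1$. Let $v\in K(X)$ have rank $r$, and let $H$ be an ample divisor with
$$\gcd(r,\ c_1(v)\cdot H,\ \chi(v))=1 .$$
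The Gieseker moduli space $M_H(v)$ is then projective and has a universal sheaf $\mathcal E$. A *descendant* is a polynomial in the classes $\tau_n(\gamma)=\operatorname{ch}_n(\mathcal E\otimes\det\mathcal E^{-1/r})/\gamma$, for $\gamma\in H_*(X)$. Donaldson's map is $\mu=-\tau_2$. If $c_1$ is indivisible, every chamber contains such an $H$. For other $c_1$ the Donaldson polynomials are defined on a blowup (see [9, 17]), which is again rational.

A *configuration* is a tuple $\mathbf v$ of rank one classes $v_i=[I_{Z_i}(\xi_i)]$. Put $n_i=\ell(Z_i)$, $k_i=\xi_i\cdot f$ and $X^{\mathbf v}=\prod\operatorname{Hilb}^{n_i}X$. Let $\mathcal I_i$ be the universal sheaves $I_{Z_i}(\xi_i)$, given equivariant weights $a_i$, and set
$$\Psi_{\mathbf v}(P)=\int_{X^{\mathbf v}}\frac{P(\bigoplus\mathcal I_ie^{a_i})}{e(N)},\qquad N=-\sum_{i\ne j}R\mathrm{Hom}(\mathcal I_i,\mathcal I_j)\,e^{a_j-a_i}.$$

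Given $\mathbf k\in\mathbb Z^r$, write $i\succ j$ if $k_i>k_j$, or if $k_i=k_j$ and $i<j$. Call a pair $\{i,j\}$ *vertical* if $k_i=k_j$. Order all pairs in any way that puts the vertical ones first. A tree $T$ on $\{1,\dots,r\}$ with edges $e_1<\dots<e_{r-1}$ is *admissible* if each $e_m$ is the largest pair joined by a path in $e_1\cup\dots\cup e_m$. There are $(r-1)!$ such trees.

Orient the edges arbitrarily. For $e=(i\to j)$ put $a_e=a_i-a_j$, let $I_e$ be the component of $T-e$ containing $i$, and let $v_e=\sum_{l\in I_e}v_l$. Let $\operatorname{Res}_T$ be the iterated residue in the coordinates $a_e$, taken first in $a_{e_1}$, then in $a_{e_2}$, and so on. Finally put
$$c_T^H(\mathbf v)=\prod_{e=(i\to j)}\big([\,i\succ j\,]-[\,v_e>_Hv\,]\big),$$
where $>_H$ compares reduced Hilbert polynomials, and a bracket is $1$ or $0$ according as its content is true or false.

**Theorem A.** *For every descendant $P$ and every $\alpha\in H_2(X)$ with $\alpha\cdot f\ne0$,*
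$$\int_{[M_H(v)]^{\rm vir}}e^{\mu(\alpha)}P=\frac1{r!}\sum_{\mathbf k}\ \sum_{T\text{ admissible}}\operatorname{Res}_T\sum_{\mathbf v}c^H_T(\mathbf v)\,\Psi_{\mathbf v}(e^{\mu(\alpha)}P).\tag{1.1}$$
*Here $\mathbf v$ runs over the configurations with sum $v$ and fiber degrees $\mathbf k$. The sums are finite, except for one geometric series with polynomial coefficients along each vertical edge, which is to be summed in closed form. The transition formula between any two polarizations $H_\pm$ is (1.1) with $c_T^{H_+}-c_T^{H_-}$ in place of $c_T^H$.*

For Donaldson polynomials we evaluate $\Psi_{\mathbf v}$ in terms of the $SU(r)$ Seiberg–Witten prepotential and its first two corrections (Theorem 6.1). Our second result is the following (see Theorem 7.1 for details).

**Theorem B.** *For every $r\ge3$, the rank $r$ transition formula of a suitable blowup of $\mathbb P^2$ at $2r+6$ points is not preserved by oriented homotopy equivalences.*

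Section 2 contains the combinatorics, and section 3 recalls wall-crossing in $K$-theory. In section 4 we prove a vanishing theorem on the stack of sheaves which are semistable on the general fiber. It determines the invariants for polarizations near $f$. Section 5 proves Theorem A, section 6 treats Donaldson polynomials, and section 7 proves Theorem B.

Several ideas are borrowed. The formalism of section 3 is that of [15], which builds on [26, 11, 14]. For bundles on curves, iterated residue formulas go back to Jeffrey–Kirwan [13] and Szenes [24], their derivation from Hecke modifications and wall-crossing to [25], and their form as regularized sums to Bu [2]. Coefficients like $c_T^H$ occur in formulas for Betti numbers [18]. The toric computation in section 6 follows [10]. The reflection used in section 7 is suggested by the work of Friedman and Morgan [7].

## Conventions and notations

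We work over $\mathbb C$, and $R\mathrm{Hom}$ of families is taken along $X$. Semistable means slope semistable unless Gieseker stability is specified. For $w$ of rank $s>0$ put $\nu(w)=c_1/s$ and $\kappa(w)=c_2-\frac{s-1}{2s}c_1^2$. Semistable sheaves have $\kappa\ge0$. If $w=\sum w_i$, with $w_i$ of rank $s_i$, then
$$\kappa(w)=\sum\kappa(w_i)-\tfrac12\sum s_i\,(\nu(w_i)-\nu(w))^2.\tag{1.2}$$
If $\eta^\perp$ is the projection of $\eta$ to the negative definite space $\langle f,H\rangle^\perp$, then
$$\eta^2=(\eta^\perp)^2+\frac{2(\eta f)(\eta H)}{Hf}-\frac{H^2(\eta f)^2}{(Hf)^2}.\tag{1.3}$$
We put $I=\{1,\dots,r\}$ and $H_t=H+tf$. Let $\mathcal K$ be the set of classes with $0<\operatorname{rk}\le r$ and $0\le\kappa\le\kappa(v)$.

## 2. Preliminaries on trees and residues.

For $B\subset I$, let $\mathrm{Ass}(B)$ be spanned by the words $x_\sigma$ containing each letter $x_i$, $i\in B$, exactly once. Let $\mathrm{Lie}(B)$ be its subspace of Lie polynomials. We multiply words by concatenation, the product being zero if they share a letter.

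Let $\succ$ be a total order on $I$ or the empty relation. Let the *weights* $h_i$ lie in $\mathbb R$, or in $\mathbb R^2$ ordered lexicographically, and let $\bar h(B)$ be their mean over $B$. Define
$$S_B=\sum_\sigma\prod_{j<|B|}\Big([\sigma_j\succ\sigma_{j+1}]-[\bar h(\sigma_1,\dots,\sigma_j)>\bar h(B)]\Big)x_\sigma .\tag{2.1}$$
By the formal inversion of the Harder–Narasimhan recursion [23, §5], the $S_B$ are the unique solution of
$$\sum_{\substack{B=B_1\sqcup\dots\sqcup B_p\\ \bar h(B_1)>\dots>\bar h(B_p)}}S_{B_1}\cdots S_{B_p}=\sum_{\sigma_1\succ\sigma_2\succ\cdots}x_\sigma .\tag{2.2}$$
Put $E_B=\sum\frac{(-1)^{p-1}}pS_{B_1}\cdots S_{B_p}$, summed over the ordered partitions with all $\bar h(B_i)$ equal.

**Lemma 2.1.** *Let $\succ$ be a total order. Then $E_B\in\mathrm{Lie}(B)$. If weights $h'$ preserve all strict inequalities between the means $\bar h$, then $S_B=\sum S'_{B_1}\cdots S'_{B_p}$, summed over partitions with $\bar h$ constant and $\bar h'$ decreasing.*

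*Proof.* The right side of (2.2) is a component of the ordered product $\prod\exp x_i$. This product lies in $\exp\mathfrak n$, where $\mathfrak n=\bigoplus\mathrm{Lie}(B)$. By induction on $|B|$, it is a product over decreasing $m$ of elements of $\exp\bigoplus_{\bar h(B)=m}\mathrm{Lie}(B)$. By uniqueness in (2.2), the factors are $1+\sum_{\bar h(B)=m}S_B$, which proves the first claim. The second also follows from uniqueness. ∎

Let $T$ be a tree on $B$ with ordered, oriented edges. Its last edge $i\to j$ splits it into $T'\ni i$ and $T''\ni j$. Define inductively $x_T=[x_{T'},x_{T''}]$.

Let $\mathcal O_B$ be the ring of power series in the differences $a_i-a_j$, with these differences inverted. For $g\in\mathbb C[z_i^{\pm1},(z_i-z_j)^{-1}]$ of degree zero, let $\mathrm{CT}_\sigma g$ be its constant term in the region $|z_{\sigma_1}|\gg|z_{\sigma_2}|\gg\cdots$. Extend $\mathrm{CT}$ linearly to $\mathrm{Ass}(B)$.

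**Lemma 2.2.** (i) *$\mathrm{CT}_{x_T}\,g=\operatorname{Res}_Tg(e^a)$. Hence there is a bilinear pairing $\operatorname{Res}:\mathrm{Lie}(B)\otimes\mathcal O_B\to\mathbb C$ under which $x_T$ acts as $\operatorname{Res}_T$.*

(ii) *Let $\succ$ be a total order, and suppose no proper subset of $B$ has mean $\bar h(B)$. Then, for any order of the pairs,*
$$E_B=S_B=\sum_{T\text{ admissible}}c_T\,x_T,\qquad c_T=\prod_{e=(i\to j)}\big([i\succ j]-[\bar h(I_e)>\bar h(B)]\big).$$

*Proof.* (i) If $e_1=(i\to j)$, then $x_T$ comes from $x_{T/e_1}$ by substituting $[x_i,x_j]$ for $x_j$. The residue theorem gives
$$\mathrm{CT}_{\dots ij\dots}\,g-\mathrm{CT}_{\dots ji\dots}\,g=\mathrm{CT}_{\dots j\dots}\operatorname{Res}_{z_i=z_j}g\,dz_i/z_i,$$
and we conclude by induction. The second assertion follows because the functions $g(e^a)$ approximate any element of $\mathcal O_B$ to any order.

(ii) Put $\omega_T=\prod a_e^{-1}$, and regard a word $\sigma$ as an oriented path. The same induction shows that the coefficient of $x_\sigma$ in $x_T$ is $\operatorname{Res}_T\omega_\sigma$. Admissible trees are the bases without broken circuits for the reversed order. By [24, §3] their $\omega_T$ form a basis of the span of all the $\omega_T$, and the $\operatorname{Res}_T$ form the dual basis. Thus $\omega_\sigma=\sum_T(\operatorname{Res}_T\omega_\sigma)\,\omega_T$.

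We may take $h$ real, with sum zero over $B$. For real $a$ ordered according to $\succ$, we have $\int c_T(h)e^{\langle a,h\rangle}dh=\omega_T$ for every tree. Since the Laplace transform is injective, $c_\sigma=\sum_T(\operatorname{Res}_T\omega_\sigma)c_T$ for generic $h$. Now substitute this in $S_B=\sum c_\sigma x_\sigma$. ∎

The pairing in (i) does not extend to functions with other poles. Such poles do occur in (1.1), which is why vertical pairs must come first.

**Definition 2.3.** Given disjoint sets $B_\beta$, let $\Lambda$ be the lattice of vectors $\mathbf m=(m_i)$ with sum zero on each $B_\beta$. A function $c$ on $\Lambda$ is *summable* if $\sum c(\mathbf m)y^{\mathbf m}$ becomes a Laurent polynomial after multiplication by some product of factors $1-y_i/y_j$, with $i,j$ in the same $B_\beta$. Its *sum* is the resulting rational function.

Multiplying $c$ by a polynomial $p(\mathbf m)$ applies $p(y\partial_y)$ to the sum. A function invariant under translation by a root has sum zero.

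## 3. Change of polarization.

For a family $\mathcal E$ of class $w$ and $u\in K(X)$, write $\mathcal E(u)=R\Gamma(X,\mathcal E\otimes u)$. Let $\mathcal R_w$ be the commutative algebra generated by symbols $\psi^n(u)$, $n\in\mathbb Z$, additive in $u$, and $\lambda(u)$, multiplicative in $u$, with $\psi^0(u)=\chi(wu)$. They stand for the Adams operations and the determinant of $\mathcal E(u)$, and they have *weights* $n$ and $\chi(wu)$. Let $\mathcal H_w$ be the space of linear forms on $\mathcal R_w$ vanishing in nonzero weights.

The diagonal of $X$ has a Künneth decomposition in $K$-theory. Hence $N_{12}=-R\mathrm{Hom}(\mathcal E_1,\mathcal E_2)$ defines an element of $\mathcal R_{w_1}\otimes\mathcal R_{w_2}$, and
$$\det N_{12}=\lambda(w_2^\vee\otimes K_X)\otimes\lambda(w_1^\vee)^{-1}.$$
Put
$$(\phi_1*\phi_2)(G)=(\phi_1\otimes\phi_2)\Big(G(\mathcal E_1\oplus\mathcal E_2)\,(-1)^{\operatorname{rk}N_{12}}\det N_{12}\cdot\mathrm{Sym}^\bullet(N_{12}+N_{21}^\vee)\Big).\tag{3.1}$$
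The factor multiplying $G$ is the expansion of $1/\Lambda_{-1}(N_{12}+N_{21})^\vee$ for $|z_1|\gg|z_2|$, where $z_i$ scales $\mathcal E_i$. It is multiplicative in each argument, so $\mathcal H=\bigoplus\mathcal H_w$ is an associative algebra.

For an open substack $\mathfrak U$ of the quasi-smooth derived stack of torsion free sheaves of class $w$, let $\delta_{\mathfrak U}(G)=\chi(\mathfrak U,G)$. Write $\delta^L_w$ when $\mathfrak U$ is the $L$-semistable locus, and $\delta_w^{\rm G}$ when it is the Gieseker semistable locus. We use the non-abelian localization theorem, applied to the Harder–Narasimhan stratification [22].

**Theorem 3.1** ([26, §1], [11]; see [15, §5]). *Let $\mathfrak U$ be open, quasi-compact, and a union of Gieseker Harder–Narasimhan strata. Then perfect complexes on $\mathfrak U$ have finite dimensional cohomology, and*
$$\delta_{\mathfrak U}=\sum\delta^{\rm G}_{w_1}*\dots*\delta^{\rm G}_{w_p},$$
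*summed over the strata. If $\mathfrak U$ is smooth, the local cohomology of a complex along a stratum is filtered by the cohomology, on the product of the semistable stacks, of the terms in the corresponding expansion (3.1).*

If $K_X\cdot H<0$, as in [8], all the stacks used for Theorem A are smooth and [26] suffices. The preprint [11] is needed only for singular ones.

A *wall* is a hyperplane $(\nu(w)-\nu(w'))^\perp$ with $w,w',w+w'\in\mathcal K$. We recall the standard facts [12, §4.C], [27]. Walls are locally finite, and semistability for classes in $\mathcal K$ depends only on the position of the polarization relative to them. For $L'$ near $L$, a sheaf of class $w\in\mathcal K$ is $L$-semistable exactly when its $L'$-Harder–Narasimhan factors have equal $L$-slopes. So Theorem 3.1 gives
$$\delta^L_w=\sum\delta^{L'}_{w_1}*\dots*\delta^{L'}_{w_p},\qquad \delta^H_w=\sum\delta^{\rm G}_{w_1}*\dots*\delta^{\rm G}_{w_p}.\tag{3.2}$$
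In the first sum the $L$-slopes are equal and the $L'$-slopes decrease. In the second the $H$-slopes are equal and $\chi/\operatorname{rk}$ decreases. By (1.2) and the Hodge index theorem, both are finite sums over classes in $\mathcal K$.

Call $t\ge0$ *critical* if $H_t$ lies on a wall not containing $f$. By (1.2) and (1.3) there are finitely many critical values. For $t$ beyond them write $\delta_w^\infty=\delta_w^{H_t}$, and put
$$\varepsilon^\infty_w=\sum\frac{(-1)^{p-1}}p\,\delta^\infty_{w_1}*\dots*\delta^\infty_{w_p},$$
summed over decompositions in $\mathcal K$ with equal $f$-slopes and equal $H$-slopes.

**Lemma 3.2.** *There is a Lie polynomial $W$, homogeneous of degree $v$, such that $\delta^{\rm G}_v=W(\varepsilon^\infty)$. The same $W$ works for any elements of an associative algebra which satisfy (3.2) along the ray $H_t$ and are constant between critical values.*

*Proof.* Form logarithms as above for each stability condition. Each relation (3.2) equates an exponential with an ordered product of exponentials. By the Campbell–Hausdorff formula and induction on the rank, the logarithms on either side are Lie polynomials in those on the other. We compose finitely many such substitutions. By the coprimality assumption, $\delta_v^{\rm G}$ is its own logarithm. ∎

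We now pass to cohomology. For $w$ of rank $s$ put $\bar{\mathcal E}=\mathcal E\otimes\lambda(\mathcal O_{\rm pt})^{-1/s}$. Let $\mathbb D_w$ be the graded algebra of formal descendants. It is generated by the $\operatorname{ch}_n\bar{\mathcal E}(u)$. The Chern character maps the weight zero part of $\mathcal R_w$ to the completion $\widehat{\mathbb D}_w$. Its image is dense, because
$$\operatorname{ch}\big(\psi^{sn}(u)\,\lambda(\mathcal O_{\rm pt})^{-n}\big)=\sum_j(sn)^j\operatorname{ch}_j\bar{\mathcal E}(u).\tag{3.3}$$

Let $\mathfrak g_w$ be the space of linear forms on $\mathbb D_w$ which vanish in large degrees. We embed it in $\mathcal H_w$ by
$$\phi(G)=\phi(\operatorname{ch}G\cdot\operatorname{td}),\qquad \operatorname{td}=\operatorname{td}(-R\mathrm{Hom}(\mathcal E,\mathcal E)).$$
By virtual Riemann–Roch [5], $\delta_v^{\rm G}$ lies in $\mathfrak g_v$ and is integration over $[M_H(v)]^{\rm vir}$.

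**Lemma 3.3.** *$\mathfrak g=\bigoplus\mathfrak g_w$ is a Lie subalgebra of $\mathcal H$. For a tree $T$ on $\{1,\dots,p\}$,*
$$x_T(\phi_1,\dots,\phi_p)(P)=\operatorname{Res}_T\,(\phi_1\otimes\dots\otimes\phi_p)\frac{P(\bigoplus\bar{\mathcal E}_\beta e^{\bar a_\beta})}{e(\bar N)},$$
*where $\bar N=-\sum_{\beta\neq\gamma}R\mathrm{Hom}(\bar{\mathcal E}_\beta,\bar{\mathcal E}_\gamma)e^{\bar a_\gamma-\bar a_\beta}$.*

*Proof.* Take $P=\operatorname{ch}G\cdot\operatorname{td}$, and recall that $\operatorname{td}(\bar N)/e(\bar N)=1/\operatorname{ch}\Lambda_{-1}\bar N^\vee$. Since the $\phi_\beta$ vanish in large degrees, the function under the residue is a rational function $g$ of $z_\beta=e^{\bar a_\beta}$, of the kind in Lemma 2.2(i). By (3.1), $(\phi_{\sigma_1}*\dots*\phi_{\sigma_p})(G)=\mathrm{CT}_\sigma g$, so that lemma gives the formula. The right side vanishes for $P$ of large degree. ∎

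## 4. The invariants near a fiber.

In this section $w\in\mathcal K$ has rank $s$, and $k=\nu(w)\cdot f$. A sheaf which is $H_t$-semistable for all large $t$ is semistable on the generic fiber. So $\varepsilon_w^\infty=0$ unless $k\in\mathbb Z$, which we assume.

Let $\mathfrak N_w$ be the stack of torsion free sheaves of class $w$ restricting to $\mathcal O_F(k)^s$ on a general fiber $F$. It is smooth, since $K_X\cdot f<0$. Say that $\lambda(u)$ has *level one* if $\chi(\mathcal O_F(k)\cdot u)=s-1$. Let $\mathcal R^1_w$ be spanned by the products of such a $\lambda(u)$ with monomials in the $\psi^n$.

**Theorem 4.1.** *Let $s\ge2$. Let $\mathcal G$ be the tensor product of a line bundle $\lambda(u)$ of level one with $D$ complexes of the form $\mathcal E(U)$ or $\mathcal E(U)^\vee$, for vector bundles $U$ on $X$. Then $R\Gamma(\mathfrak N_w,\mathcal G)=0$.*

*Proof.* After twisting we may assume $k=0$. Let $C$ be a section of $\pi$. For $E\in\mathfrak N_w$, the complex $R\pi_*E(-C)$ is a torsion sheaf in degree one, of length $c=-\chi(w(-C))$. On any smooth fiber outside its support, $E|_F(-1)$ has no cohomology, so $E|_F$ is trivial. Thus $E$ is nontrivial on at most $c$ smooth fibers.

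For a finite set $\Sigma$ of smooth fibers, let $\mathfrak N_w^\Sigma$ be the open substack where $E$ is trivial on all of them. Any $c+1$ disjoint sets of $D+1$ fibers give an open cover of $\mathfrak N_w$. By Mayer–Vietoris it suffices to prove the vanishing on $\mathfrak N^\Sigma_w$ whenever $|\Sigma|>D$.

Put $w^+=w+|\Sigma|[\mathcal O_F]$. Let $\mathfrak H$ be the stack of sequences
$$0\to E\to E^+\to\bigoplus_{F\in\Sigma}\mathcal O_F\otimes Q_F\to0,$$
with $E\in\mathfrak N^\Sigma_w$, $E^+\in\mathfrak N^\Sigma_{w^+}$ and $\dim Q_F=1$. Such a sequence is given either by lines in the spaces $H^0(E(F)|_F)$, or by quotient lines of the spaces $H^0(E^+|_F)$. So both projections of $\mathfrak H$ are $(\mathbb P^{s-1})^\Sigma$-bundles. The first shows that $R\Gamma(\mathfrak N_w^\Sigma,\mathcal G)=R\Gamma(\mathfrak H,\mathcal G)$.

On $\mathfrak H$ we have $\lambda(u)=\lambda^+(u)\otimes\bigotimes Q_F^{1-s}$, and triangles
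$$\mathcal E(U)\to\mathcal E^+(U)\to\bigoplus R\Gamma(U|_F)\otimes Q_F.$$
Hence $\mathcal G$ is an iterated extension of complexes $\mathcal G^+\otimes\bigotimes Q_F^{1-s+d_F}$, where $\mathcal G^+$ comes from $\mathfrak N^\Sigma_{w^+}$ and at most $D$ of the $d_F$ are nonzero. Some $d_F$ is zero, and $\mathcal O(1-s)$ is acyclic on $\mathbb P^{s-1}$. So the direct image under the second projection vanishes. ∎

For $|B|=s$, let $\mathcal V_B(w)$ be the set of configurations indexed by $B$, with sum $w$ and all $k_i=k$. The lattice $\Lambda$ acts on it by $\xi_i\mapsto\xi_i+m_if$. There are finitely many orbits, by (1.2) and because $f^\perp/f$ is negative definite. Take $h_i=H\cdot\xi_i$, and let $E^0_B(\mathbf v)$ be the element $E_B$ for the *empty* relation.

**Lemma 4.2.** *Let $B=\{1,\dots,s\}$, and let $e^0(\mathbf v)$ be the coefficient of $x_1\cdots x_s$ in $E^0_B(\mathbf v)$. For $G\in\mathcal R_w^1$,*
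$$\varepsilon_w^\infty(G)=\sum_{\mathbf v\in\mathcal V_B(w)}e^0(\mathbf v)\,(\delta_{v_1}*\dots*\delta_{v_s})(G),$$
*and only finitely many terms are nonzero.*

*Proof.* Consider decompositions $w=\sum w_i$ in $\mathcal K$ with $f$-slopes $k$. Write $\nu(w_i)-\nu(w)=m_if+\eta_i^\perp$, where $\eta_i^\perp$ is bounded by (1.2), and put $M_j=\sum_{i\le j}s_im_i$.

Scale the first $j$ summands. By Riemann–Roch, a $\lambda(u)$ of level one has weight $(s-1)M_j+O(1)$, and the determinants in (3.1) have weight $-sM_j+O(1)$. The symmetric powers have weights $\le0$, and the remaining factors of $G$ have bounded weights. So all weights are at most $-M_j+O(1)$. Consequently only finitely many decompositions with all $M_j\ge0$ contribute to a given $G$.

For large $t$, the stack $\mathfrak N_w$ is the union of the $H_t$-strata whose factors have $f$-slope $k$. Indeed, the Harder–Narasimhan filtration of $E\in\mathfrak N_w$ for the lexicographic slope $(\nu f,\nu H)$ has factors which are $H_{t'}$-semistable for $t'\gg0$. By (1.2) they lie in $\mathcal K$, so they are semistable beyond the last critical value. The converse inclusion is clear.

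The substacks $\max M_j\le\text{const}$ are open and quasi-compact, and they exhaust $\mathfrak N_w$. By the weight estimate, the local cohomology of $\mathcal G$ vanishes along almost all strata. Direct summands of the complexes $\mathcal G$ span $\mathcal R^1_w$, since Adams operations are combinations of Schur functors. So Theorems 3.1 and 4.1 give, for $s\ge2$,
$$\sum_{\nu(w_1)H>\dots>\nu(w_p)H}\delta^\infty_{w_1}*\dots*\delta^\infty_{w_p}=0\quad\text{on }\mathcal R_w^1.$$

By the formula for $\det N_{12}$, evaluating such a product on $\mathcal R^1_w$ involves each factor only on $\mathcal R^1_{w_i}$. The recursion is (2.2) for the empty relation. By induction on $s$, it follows that $\delta^\infty_w$ is given on $\mathcal R^1_w$ by the coefficients of (2.1). All sequences that occur have $M_j\ge0$, so the sums are finite. Now take logarithms. ∎

To pass from level one to arbitrary insertions we use a continuation argument. We set it up for several classes $w_\beta$ at once, with disjoint label sets $B_\beta$. Let $\Bbbk\supset\mathbb C$ be a field and $\mathbb D=\Bbbk\otimes\bigotimes\mathbb D_{w_\beta}$. For $\mathbf v\in\prod\mathcal V_{B_\beta}(w_\beta)$, evaluate elements of $\widehat{\mathbb D}$ on $\bar{\mathcal E}_\beta=\bigoplus_{i\in B_\beta}\mathcal I_ie^{b_i}$, where $\sum_{B_\beta}b_i=0$. The values lie in $H^*(X^{\mathbf v},\Bbbk)[[b]]$.

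**Definition 4.3.** A series $Q\in\widehat{\mathbb D}$ without constant term is an *exponent*, with *levels* $\ell_\beta\in\Bbbk$, if its value on each $\Lambda$-orbit has the form $Q|_{\mathbf v}+\sum m_iq_i$, where
$$q_i-q_j\equiv(b_j-b_i)(\ell_\beta+O(b))\pmod{H^{>0}(X^{\mathbf v})}\qquad(i,j\in B_\beta).$$

Exponents form a vector space, on which the levels are linear. Any linear combination, possibly infinite, of positive degree Chern characters of the $\bar{\mathcal E}_\beta(u)$ and the $R\mathrm{Hom}(\bar{\mathcal E}_\beta,\bar{\mathcal E}_\gamma)$ is an exponent. Indeed, since $f^2=0$, translation by $\mathbf m$ adds $m_i\mathcal I_i|_F$ to $\mathcal I_i$. It adds to $R\mathrm{Hom}(\mathcal I_i,\mathcal I_j)$ a fixed class of rank $k_j-k_i+1$, multiplied by $m_j-m_i$. So the value is affine in $\mathbf m$. Modulo $H^{>0}$, the $q_i$ depend only on the fiber degrees, and permuting the $b_i$ within $B_\beta$ permutes the $q_i$. For example, $\mu(\alpha)$ has level $\alpha\cdot f$.

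The same computation shows that, for a single set $B$, the class $1/e(N)$ is polynomial in $\mathbf m$. Its multiplier is unipotent, because $\prod_{i<j}(-1)^{m_i-m_j}=1$.

Let $\Gamma_\beta:\mathcal V_{B_\beta}(w_\beta)\to\mathrm{Lie}(B_\beta)$ be summable on each orbit, and put $\Gamma=\bigotimes\Gamma_\beta$. For an exponent $Q$ with nonzero levels and $P\in\mathbb D$, define
$$\rho_\Gamma(e^QP)=\operatorname{Res}\sum_{\mathbf v}\Gamma(\mathbf v)\int_{X^{\mathbf v}}\frac{e^QP}{\prod_\beta e(N_{B_\beta})}.$$
The sum is that of Definition 2.3, with $y_i=e^{q_i}$. It has poles only along the $b_i=b_j$, so the pairing of Lemma 2.2(i) applies for each $B_\beta$. By Taylor's formula, it does not matter whether unipotent multipliers are counted in the $y_i$ or in the polynomial coefficient.

**Lemma 4.4.** *Let $\phi$ be a linear form on $\mathbb D$ vanishing in large degrees. Suppose that $\rho_\Gamma(e^QP)=\phi(e^QP)$ for all $P\in\mathbb D$, for one exponent $Q=Q_0$ with nonzero levels. Then the same holds for every exponent $Q_1$ with nonzero levels.*

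*Proof.* The identity for $Q_0$ extends to those $P\in\widehat{\mathbb D}$ whose values are polynomials in $\mathbf m$. Indeed, a bound on the degree in $\mathbf m$ bounds the poles of the sum, so the high degree part of $P$ contributes to neither side. In particular the identity holds for $(Q_1-Q_0)^nP$.

Put $Q_\tau=Q_0+\tau(Q_1-Q_0)$. Then $\phi(e^{Q_\tau}P)$ is a polynomial in $\tau$. Also $\rho_\Gamma(e^{Q_\tau}P)$ is a rational function of $\tau$, whose denominator is a product of levels of $Q_\tau$. The two have the same Taylor series at $0$, so they agree at $\tau=1$. ∎

Call a summable function $\Gamma:\mathcal V_B(w)\to\mathrm{Lie}(B)$ *regular* if the hypothesis of Lemma 4.4 holds for some $\phi_\Gamma\in\mathfrak g_w$. This form is unique. From now on $\succ$ is the total order of the introduction.

**Proposition 4.5.** *We have $\varepsilon^\infty_w\in\mathfrak g_w$. The function $E_B$ on $\mathcal V_B(w)$, formed with $h_i=H\cdot\xi_i$, is regular, and $\phi_{E_B}=s!\,\varepsilon^\infty_w$.*

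*Proof.* Let $G\in\mathcal R_w^1$ have weight zero, and let $g_{\mathbf v}(z)=\chi(X^{\mathbf v},G/\Lambda_{-1}N^\vee)$. Then
$$(\delta_{v_{\sigma_1}}*\dots*\delta_{v_{\sigma_s}})(G)=\mathrm{CT}_\sigma\, g_{\mathbf v},\qquad g_{\mathbf v}(e^a)=\Psi_{\mathbf v}(\operatorname{ch}G\cdot\operatorname{td}).$$
On an orbit, $g_{\mathbf v}$ is $\prod z_i^{-m_i}$ times a polynomial in $\mathbf m$. So the series in Lemma 4.2 converges to its sum in the region defining the constant term. Symmetrizing gives
$$s!\,\varepsilon_w^\infty(G)=\mathrm{CT}\sum E^0_B(\mathbf v)\,g_{\mathbf v}.$$

Fix a word $\sigma$, and use the partial sums $m_{\sigma_1}+\dots+m_{\sigma_j}$ as coordinates on an orbit. By (2.1), the coefficient of $x_\sigma$ in $E_B-E^0_B$ is a combination of functions each of which is independent of one coordinate. Its sum is therefore zero. By Lemma 2.2(i),
$$s!\,\varepsilon^\infty_w(G)=\operatorname{Res}\sum E_B(\mathbf v)\,\Psi_{\mathbf v}(\operatorname{ch}G\cdot\operatorname{td}).\tag{4.1}$$

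Fix $\lambda(u)$ of level one and take $G=\lambda(u)\prod_{j\le D}\psi^{n_j}(u_j)$ of weight zero. The poles in (4.1) are bounded independently of the $n_j$. So $\varepsilon_w^\infty(G)$ is a polynomial in the $n_j$.

Choose a basis $U_c$ of $K(X)$ consisting of vector bundles so positive that $\mathcal E(U_c)$ is a vector bundle on each of the finitely many stacks entering $\varepsilon_w^\infty$. Then $\varepsilon^\infty_w$ factors through the representation ring of $\prod_cGL(\chi(wU_c))$. Every symmetrized monomial in that ring is $\lambda(u)$ times a fixed combination of products of power sums, whose indices are affine functions of its exponents. Thus $\varepsilon^\infty_w$, evaluated on symmetrized monomials of weight zero, is polynomial in the exponents. It is therefore given by a differential operator at the identity of the maximal torus. This means that $\varepsilon_w^\infty(G)$ depends only on a fixed truncation of $\operatorname{ch}G$. Hence $\varepsilon_w^\infty\in\mathfrak g_w$.

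Finally write
$$\operatorname{ch}\big(\lambda(u)\,\psi^{-\chi(wu)}(\mathcal O_{\rm pt})\big)\operatorname{td}=s\,e^{Q_0}.$$
The value of the Adams factor does not depend on $\mathbf m$, so $Q_0$ is an exponent of level $1$. In (4.1), multiply this class by products of the classes (3.3), and compare coefficients of the resulting polynomials in the integers $n$. We get $s!\,\varepsilon_w^\infty(e^{Q_0}P)=\rho_{E_B}(e^{Q_0}P)$ for all $P\in\mathbb D_w$. ∎

## 5. The transition formula in arbitrary rank.

Let $\mathcal A_B$ be the space of all functions from configurations indexed by $B$ to $\mathrm{Ass}(B)$. Then $\mathcal A=\bigoplus_{B\subset I}\mathcal A_B$ is an algebra under concatenation. We extend regular functions by zero and regard them as elements of $\mathcal A$.

**Lemma 5.1.** *Let $\Gamma_1,\dots,\Gamma_p$ be regular, with disjoint label sets $B_\beta$ and fiber degrees $k_\beta$.*

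(i) *If $\alpha\cdot f\neq0$ and $T'$ is a tree on $\{1,\dots,p\}$, then*
$$x_{T'}(\phi_{\Gamma_1},\dots,\phi_{\Gamma_p})(e^{\mu(\alpha)}P)=\operatorname{Res}_{T'}\operatorname{Res}\sum_{\mathbf v}(\Gamma_1\otimes\dots\otimes\Gamma_p)(\mathbf v)\,\Psi_{\mathbf v}(e^{\mu(\alpha)}P).$$
*Here $a_i=\bar a_\beta+b_i$ for $i\in B_\beta$. The inner residue is in the $b_i$ and the outer one in the $\bar a_\beta$.*

(ii) *If $k_1=k_2$, then $[\Gamma_1,\Gamma_2]$ is regular, with form $[\phi_{\Gamma_1},\phi_{\Gamma_2}]$.*

*Proof.* Let $\Bbbk$ be the fraction field of the power series in the $\bar a_\beta-\bar a_\gamma$. Up to a factor in $\Bbbk$, the class $e^{\mu(\alpha)}/e(\bar N)$ is $e^Q$ for an exponent $Q$. By the ranks computed after Definition 4.3, its levels are
$$\ell_\beta=\alpha\cdot f-\sum_{\gamma\ne\beta}\frac{2|B_\gamma|(k_\beta-k_\gamma)}{\bar a_\beta-\bar a_\gamma}\ne0.$$
The hypothesis of Lemma 4.4 holds for $\bigotimes\phi_{\Gamma_\beta}$, with $Q_0$ the sum of the classes $\mu(\alpha)$ of the factors. So its conclusion holds for $Q$, and (i) follows from Lemma 3.3.

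In case (ii), the sum in (i) has poles only along the $a_i=a_j$. The right side of (i) is then $\rho_{[\Gamma_1,\Gamma_2]}(e^{\mu(\alpha)}P)$. ∎

**Lemma 5.2.** *The function $E_B$ on $\mathcal V_B(w)$ is regular for the weights $h_i=H\cdot\xi_i+\theta_i$ with any $\theta_i\in\mathbb R$. It is also regular for the weights $h_i=(H\cdot\xi_i,\chi(v_i))+\theta_i$ with any $\theta_i\in\mathbb R^2$.*

*Proof.* We use induction on $|B|$. For the first weights, the case $\theta=0$ is Proposition 4.5. For $C\subset B$, only finitely many of the classes $\sum_{i\in C}v_i$ have $H$-degree in a given bounded interval. So $E_B$ changes only finitely often as we move linearly from $0$ to $\theta$. By Lemma 2.1 and the Campbell–Hausdorff formula, each change is a finite combination of iterated brackets of functions of the same kind on smaller sets. These brackets are regular by Lemma 5.1(ii). Passing to the weights in $\mathbb R^2$ is one more change of this type. ∎

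**Lemma 5.3.** *Consider Lie monomials in regular functions whose label sets partition $I$. Every linear relation among them in $\mathcal A_I$ remains true in $\mathfrak g$ when each $\Gamma$ is replaced by $\phi_\Gamma$.*

*Proof.* By Lemma 5.1(ii), the regular functions of fiber degree $k$ span a Lie algebra $\mathfrak l_k$. The free product $\mathfrak l$ of the $\mathfrak l_k$ is graded by multisets of labels. By the same lemma, $\Gamma\mapsto\phi_\Gamma$ induces a linear map from its part $\mathfrak l_I$ of degree $I$ to $\mathfrak g$. So it suffices to show that $U(\mathfrak l)_I\to\mathcal A_I$ is injective.

Tensor products of functions on disjoint label sets inject into functions on the union. The Poincaré–Birkhoff–Witt theorem gives
$$U(\mathfrak l_k)_B=\bigoplus\bigotimes_\beta(\mathfrak l_k)_{B_\beta},\qquad \mathrm{Ass}(B)=\bigoplus\bigotimes_\beta\mathrm{Lie}(B_\beta),$$
both sums being over the set partitions of $B$. Hence $U(\mathfrak l_k)_B\to\mathcal A_B$ is injective.

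Now $U(\mathfrak l)$ is the direct sum of the tensor products of augmentation ideals of the $U(\mathfrak l_k)$, with adjacent $k$ distinct. Given a configuration, a word splits uniquely into maximal runs of constant fiber degree. So these summands have independent images. ∎

*Proof of Theorem A.* Take any configuration with sum $w$, and put $\eta_i=\xi_i-\nu(w)$ and $\eta_e=\sum_{l\in I_e}\eta_l$. For any tree, (1.2) and (1.3) give
$$\kappa(w)=\sum n_i-\frac12\sum(\eta_i^\perp)^2+\frac{H^2}{2(Hf)^2}\sum(\eta_if)^2+\frac1{Hf}\sum_{e=(i\to j)}(k_j-k_i)\,H\eta_e.\tag{5.1}$$
If $c_T^H\ne0$, every term is nonnegative. This bounds $\mathbf k$, the $n_i$, the $\eta_i^\perp$, and $H\eta_e$ for each nonvertical edge $e$. The finiteness assertion follows. If $\kappa(v)<0$, both sides of (1.1) vanish.

Let $S^t_w\in\mathcal A$ be the sum over $B$ of the functions $S_B$, with weights $H_t\cdot\xi_i$, restricted to configurations with sum $w$. Define $S^{\rm G}_w$ in the same way, with weights $(H\cdot\xi_i,\chi(v_i))$. Applying (5.1) to paths, with $H_t$ in place of $H$, shows that these elements vanish when $\kappa(w)<0$. Hence, by Lemma 2.1, they satisfy (3.2), and they are constant between critical values.

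As $t\to\infty$, uniqueness in (2.2) shows that $S_B$ becomes zero unless all the $k_i$ are equal. The logarithms $E^\infty_w$ are therefore the sums over $B$ of the functions in Proposition 4.5. Lemma 3.2 gives
$$S_v^{\rm G}=W(E^\infty).\tag{5.2}$$
A Lie monomial in $E^\infty_{w_1},\dots,E^\infty_{w_p}$ is a sum over $r!/\prod s_\beta!$ distributions of the labels. So the substitution $\Gamma\mapsto\phi_\Gamma$ turns the right side of (5.2) into $r!\,W(\varepsilon^\infty)=r!\,\delta_v^{\rm G}$.

On the other hand, $S_v^{\rm G}=\sum_Tc^H_Tx_T$ by Lemma 2.2(ii). The vertical edges of $T$ form trees $T_\beta$ on the parts $B_\beta$ of a partition of $I$. Let $T'$ be the set of remaining edges, viewed also as a tree on the set of parts. Vertical pairs come first, so $x_T=x_{T'}(x_{T_1},\dots,x_{T_p})$. For the same reason, $T$ is admissible exactly when each $T_\beta$ is admissible and $T'$ satisfies a condition depending only on the partition.

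Fix $\mathbf k$, the partition, $T'$, and the classes $w_\beta=\sum_{i\in B_\beta}v_i$. The factor $c_{T'}$ of $c_T^H$ is then constant. By (5.1), only finitely many such choices contribute. Normalize the weights $h_l$ to have sum zero. For $i\in B_\beta$, let $\theta_i$ be the sum of the $h_l$ over the branches of $T'$ attached at $i$. This depends only on the fixed data. The factor of $c^H_T$ belonging to $T_\beta$ is $c_{T_\beta}$ for the generic weights $h_i+\theta_i$. By Lemmas 2.2(ii) and 5.2, the function
$$\Gamma_\beta=\sum_{T_\beta}c_{T_\beta}x_{T_\beta}$$
on $\mathcal V_{B_\beta}(w_\beta)$ is regular. We obtain a finite sum
$$S_v^{\rm G}=\sum c_{T'}\,x_{T'}(\Gamma_1,\dots,\Gamma_p).$$
Comparing this with (5.2) by means of Lemma 5.3 gives
$$r!\,\delta_v^{\rm G}=\sum c_{T'}\,x_{T'}(\phi_{\Gamma_1},\dots,\phi_{\Gamma_p}).$$
Evaluate on $e^{\mu(\alpha)}P$ using Lemma 5.1(i). Since $\operatorname{Res}_{T'}\prod\operatorname{Res}_{T_\beta}=\operatorname{Res}_T$, the result is (1.1). ∎

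## 6. The formulas for Donaldson polynomials.

Let $Z(t_1,t_2,a;q)=\sum q^n\int_{M(r,n)}1$ be Nekrasov's partition function, where $M(r,n)$ is the moduli space of framed sheaves on $\mathbb P^2$. By [20] and [21, §7], $t_1t_2\log Z$ is regular at $t_1=t_2=0$ and has no linear term:
$$t_1t_2\log Z=\mathcal F+t_1t_2A+(t_1+t_2)^2B+\cdots.$$
Here $\mathcal F$ is the instanton part of the Seiberg–Witten prepotential. Subscripts on $\mathcal F$ will denote derivatives in the $a_i$, and a dot will denote $q\partial_q$.

With $\sum a_i=0$ and $\eta_i=\xi_i-c_1/r$, define
$$\begin{aligned}\Psi_{\boldsymbol\xi}={}&q^{-\frac12\sum\eta_i^2}\prod_{i\ne j}(a_j-a_i)^{\chi(\mathcal O(\xi_j-\xi_i))}\exp\Big\{\tfrac12\sum\mathcal F_{ij}\,\eta_i\cdot\eta_j+\sum(\dot{\mathcal F}_i-a_i)\,\eta_i\cdot\alpha\\&+\tfrac12\ddot{\mathcal F}\alpha^2+x\big(\dot{\mathcal F}-\tfrac12\textstyle\sum a_i^2\big)+(12-K_X^2)A+K_X^2B\Big\},\\
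Y_i={}&q^{-k_i}\prod_{l\ne i}\big(-(a_i-a_l)^2\big)^{k_i-k_l}\exp\Big\{(\dot{\mathcal F}_i-a_i)\,f\cdot\alpha+\sum_l\mathcal F_{il}k_l\Big\}.\end{aligned}$$

**Theorem 6.1.** *If $\gcd(r,c_1\cdot H)=1$ and $\alpha\cdot f\ne0$, then*
$$\sum_{c_2}q^{\kappa}\int_{[M_H(r,c_1,c_2)]^{\rm vir}}e^{\mu(\alpha)+x\mu({\rm pt})}=\frac1{r!}\sum_{\mathbf k}\sum_{T\text{ admissible}}\operatorname{Res}_T\sum_{\boldsymbol\xi}\frac{\Psi_{\boldsymbol\xi}}{\prod_{(i\to j)\in T}(Y_i/Y_j-1)}.$$
*The last sum is over the $\boldsymbol\xi$ with sum $c_1$ and fiber degrees $\mathbf k$ such that $0<H\cdot\eta_e\le H\cdot f$ for all edges $e$. One expands in $q$ and $x$ before taking residues.*

*Proof.* We first show that $\sum_{\mathbf n}q^\kappa\Psi_{\mathbf v}(e^{\mu(\gamma)})=\Psi_{\boldsymbol\xi}$, where $\gamma=\alpha+x\,{\rm pt}$. Both sides are deformation invariant, so we may assume that $X$ is toric. On $X^{\mathbf v}$,
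$$\mu(\gamma)=\Big(\sum[\mathcal Z_i]-\tfrac12\sum(a_i+\eta_i)^2\Big)\Big/\gamma ,$$
where the $\mathcal Z_i$ are the universal subschemes. The term $\mathbf n=0$ is thus $\Psi_{\boldsymbol\xi}$ with $\mathcal F,A,B$ set to zero.

Divide by this term and apply torus localization. Fixed points are given by an $r$-tuple of monomial ideals at each fixed point $p\in X$. At such a point, $TX^{\mathbf v}+N-N|_{\mathbf n=0}$ is the sum over $p$ of the tangent spaces to the framed moduli spaces. The quotient is therefore
$$\prod_pZ\big(t_1(p),t_2(p),a+\eta|_p;\,qe^{\gamma|_p}\big).$$
By the localization formula on $X$, the nonequivariant limit of its logarithm is
$$\int_X\mathcal F(a+\eta,qe^\gamma)+c_2(X)A+K_X^2B.$$
Taylor expansion now gives $\Psi_{\boldsymbol\xi}$.

Replacing each $\xi_i$ by $\xi_i+m_if$, with $\sum m_i=0$, multiplies $\Psi_{\boldsymbol\xi}$ by $\prod Y_i^{m_i}$. Translation along the root of an edge $e$ changes $\eta_e$ and no other $\eta_{e'}$. With $y=Y_i/Y_j$, the edge contributes $\sum_{m<0}y^m$ or $-\sum_{m\ge0}y^m$ to (1.1). Both sums equal $1/(y-1)$. ∎

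**Example 6.2.** Let $r=2$, $a=a_1-a_2$ and $\zeta=\xi_1-\xi_2$. Modulo $q^2$ we have $\mathcal F=-2q/a^2$, $A=0$ and $B=-2q/a^4$. For $\ell_\zeta=1$ and $d=1-\zeta^2$, the jump of $\mu(\alpha)^d$ is
$$\pm\, d!\operatorname{Res}_a\,a^{3-d}e^{-a\zeta\cdot\alpha/2}\Big(\frac{\alpha^2}{a^2}-\frac{4\zeta\cdot\alpha}{a^3}+\frac{6\zeta^2+2K_X^2}{a^4}\Big).$$
This equals $\pm\{d(d-1)(\zeta\alpha/2)^{d-2}\alpha^2+(2K_X^2+2d+6)(\zeta\alpha/2)^d\}$, in agreement with [8, Theorem 6.4].

**Example 6.3.** On $\mathbb P^1\times\mathbb P^1$, with rulings $f$ and $g$, take $r=3$, $c_1=f+g$, $c_2=2$ and $H=f+tg$. The virtual dimension is zero. For $\frac12<t<2$ only $\boldsymbol\xi=(f,f,g-f)$ contributes, up to order, and the invariant is $1$. Just beyond $t=2$, the triple $(g,g,f-g)$ adds $1$, and the vertical series $(mf,(1-m)f,g)$ adds $-2$. The total is $0$, as it is just below $t=\frac12$. This agrees with the symmetry exchanging $f$ and $g$.

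## 7. Failure of homotopy invariance when $r\ge3$.

Write $\Delta(H_+,H_-)(\alpha)$ for the difference of the integrals of $e^{\mu(\alpha)}$ over $[M_{H_\pm}(v)]^{\rm vir}$.

**Theorem 7.1.** *Let $r\ge3$. There exist a blowup $X$ of $\mathbb P^2$ at $2r+6$ points, a class $v$ of rank $r$, an isometry $\varphi$ of $H^2(X,\mathbb Z)$ fixing $c_1(v)$ and an ample class, and ample classes $H_\pm$ separated by a single wall, such that the $\varphi H_\pm$ are ample and*
$$\Delta(\varphi H_+,\varphi H_-)\circ\varphi\ne\Delta(H_+,H_-).$$

By the Whitehead–Milnor theorem, $\varphi$ comes from an oriented homotopy equivalence. It fixes the Chern classes and the forward cone, so the failure does not depend on orientation conventions.

*Proof.* **The surface.** Let $Y$ be the blowup of $\mathbb P^2$ at ten very general points, with standard classes $h,e_i$. Put $K=K_Y$ and $L=10h-3\sum e_i$. Then $K^2=-1$ and $LK=0$.

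The class $3L$ is the sum of the ten cubics through nine of the points. These are irreducible curves of square zero, and they span $K^\perp$. A curve orthogonal to $L$ would thus be a multiple of $K$. No nonzero multiple of $K$ is effective, since the multiples of one such cubic do not move and the cubic misses the tenth point. As $L^2>0$, the class $L$ is ample.

Let $X$ be the blowup of $Y$ at $2(r-2)$ more points, with exceptional classes $g_s,g_s'$ for $3\le s\le r$. Put $\varphi(y)=y+2(yK)K$. Choose $\xi_s^0\in H^2(Y,\mathbb Z)$ with $L\xi^0_s=5$ and $K(h+\sum\xi^0_s)=0$. For instance, take them all equal to $5e_1-h$, and then add a multiple of $K$ to one of them.

Choose integers $1\ll m_3\ll\dots\ll m_r$, and set
$$\gamma_s=m_sg_s-(m_s+1)g'_s,\qquad\xi_s=\xi_s^0+\gamma_s,\qquad u_s=[\mathcal O(\xi_s)].$$
Let $u_2$ be the class of rank two with $c_1=h$ and $c_2=1$. Put
$$v_s=u_2+\dots+u_s,\qquad v=v_r,\qquad\zeta_s=c_1(v_s)-s\xi_s .$$
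The $\zeta_s$ are primitive and orthogonal to $L$. The class $c_1(v)$ is primitive and fixed by $\varphi$.

For small $\epsilon>0$, the class $H_0=L-\epsilon\sum((m_s+1)g_s+m_sg_s')$ is ample, fixed by $\varphi$, and orthogonal to all the $\zeta_s$. Let $U$ be a small $\varphi$-invariant neighborhood of $H_0$. Put $U_s=U\cap\zeta_s^\perp\cap\dots\cap\zeta_r^\perp$ and $U_{r+1}=U$.

**The rank two factor.** The class $u_2$ has virtual dimension zero. Apply Theorem A with $f=h-e_1$, for $H$ near $L$ and off the walls. The invariant is a sum of signs over the classes $\zeta\equiv h\pmod 2$ with $\zeta^2=-3$ and $\zeta f<0<\zeta H$. Such a class satisfies $\zeta L\ge0$.

Write $\zeta=ah-2\sum b_ie_i+\cdots$, where $a$ is odd. Then $4\sum b_i^2\le a^2+3$ and $a<2b_1$. If $a>0$, this forces $\zeta=h-2e_1$, which does occur. If $a<0$, then $5|a|\le3\sum|b_i|$. The Cauchy–Schwarz inequality gives $a^2\le27$. But then $5|a|\le3\sum b_i^2\le\frac34(a^2+3)$, which fails for $|a|=1,3,5$. So the invariant has a constant value $D=\pm1$ on $U$ off the walls. The same value holds for $\varphi u_2=u_2\otimes\mathcal O(-3K)$.

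**The walls.** Let $w$ have the rank and first Chern class of $v_s$, with $\kappa(w)\le\kappa(v_s)$. Suppose that $w=w'+w''$, where both classes have $\kappa\ge0$ and have equal slopes at a general point of $U_s$. Put $j=\operatorname{rk}w''$ and $\zeta=jc_1(w)-sc_1(w'')$. Then $\zeta$ lies in the span of $\zeta_s,\dots,\zeta_r$, and by (1.2)
$$\frac{-\zeta^2}{2sj(s-j)}\le\kappa(v_s)=\kappa(v_{s-1})+\frac{-\zeta_s^2}{2s(s-1)}.\tag{7.1}$$

Suppose the last $\zeta_i$ occurring in $\zeta$ has $i>s$. Then the $\langle g_i,g_i'\rangle$-component of $\zeta$ is a nonzero integer multiple of $\gamma_i$, and the rest of $\zeta$ is orthogonal to $L$. So $-\zeta^2\ge m_i^2$, contradicting (7.1). Thus $\zeta=m\zeta_s$, with $m\equiv j\pmod s$.

Now $m^2/j(s-j)>1/(s-1)$ unless $(j,m)$ is $(1,1)$ or $(s-1,-1)$. Since $-\zeta_s^2\gg\kappa(v_{s-1})$, (7.1) forces one of $w',w''$ to have rank one and first Chern class $\xi_s$. The same argument shows that, for $s\ge 2$, there is no decomposition at a general point of $U_{s+1}$.

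Let $\partial_s$ denote the jump inside $U_{s+1}$ across a general point of $U_s$, from the side where $\zeta_s$ is positive to the side where it is negative. By (3.2),
$$\partial_s\delta_w=\sum_{n\ge0}[\delta_{w-u_s+n[{\rm pt}]},\ \delta_{u_s-n[{\rm pt}]}].$$
We iterate this formula. Since $\kappa(u_2)=3/4$, the Bogomolov inequality kills every term in which some $n$ is positive. Hence
$$\Theta:=\partial_3\cdots\partial_r\,\delta_v=[\dots[\delta_{u_2},\delta_{u_3}],\dots,\delta_{u_r}].$$
By construction, $\Theta$ is a signed sum of $2^{r-3}$ jumps across the single wall $\zeta_r^\perp$.

**The sign.** Let $u_i$ have rank $r_i$ and first Chern class $\lambda_i$, and put $\beta_i=\lambda_i-r_ic_1(v)/r$. By Lemma 3.3, with $a_2=0$,
$$\Theta(e^{\mu(\alpha)})=(-1)^{r}D\operatorname{Res}_{a_r}\cdots\operatorname{Res}_{a_3}\ \prod_{i\ne j}(a_j-a_i)^{\chi(u_i,u_j)}\,e^{-\sum a_s\beta_s\cdot\alpha}.\tag{7.2}$$
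The expansion of the product contains $\pm\prod a_s^{-d_s}$, where $d_s=-\chi(v_{s-1},u_s)-\chi(u_s,v_{s-1})$. The $d_s$ are positive because the $m_s$ are large. The classes $\beta_3,\dots,\beta_r$ are linearly independent. So (7.2) contains the monomial $\prod(\beta_s\cdot\alpha)^{d_s-1}$ with nonzero coefficient.

Apply $\varphi$ to $\alpha$, to the $u_i$ and to all the polarizations. The number $D$ is unchanged. Since $K_XK=-1$, Riemann–Roch shows that $\chi(u_i,u_j)$ increases by $K\cdot(r_i\lambda_j-r_j\lambda_i)$. This is antisymmetric in $i$ and $j$, so (7.2) changes only by a sign. The exponent of that sign is
$$\sum_{i<j}K\cdot(r_i\lambda_j-r_j\lambda_i)\equiv\sum_j(r-r_j)K\lambda_j=(r-1)Kc_1(v)-Kh=3\pmod2 .$$
Thus the nonzero polynomial (7.2) changes sign. At least one of the $2^{r-3}$ jumps is therefore not preserved by $\varphi$. ∎
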